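\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{nonothm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Qut}{Qut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}
\newcommand{\id}{\mathrm{id}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ex}{\mathbb{E}}
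\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\htau}{\hat{\tau}}
\newcommand{\mat}{\mathrm{m}}
\newcommand{\HS}{\mathrm{HS}}
\numberwithin{equation}{section}

\begin{document}

\title[A quantum Watkins theorem]{A quantum Watkins theorem: rigid quantum Cayley graphs of finite quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantum version of Watkins' conjecture on graphical regular representations. Every non-classical finite quantum group $\G$ of sufficiently large order has a directed quantum Cayley graph whose quantum automorphism group is exactly $\G$. The graph can be chosen undirected if and only if $\G$ lies outside three explicit classes, which take the place of the abelian and the generalised dicyclic groups. The proof uses no classification results for Hopf algebras. Its main step shows, by means of uncertainty principles, that the Schur ring generated by a generic projection does not move when the projection is deformed.
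\end{abstract}

\subjclass[2020]{Primary 46L89; Secondary 05C25, 16T05, 20G42}
\keywords{Quantum Cayley graph; graphical regular representation; finite quantum group; Schur ring}

\maketitle

\section{Introduction and motivation}

Frucht's theorem \cite{Fru39} realises every finite group as the automorphism group of a graph, at the price of adding many auxiliary vertices. The sharpest form of the realisation problem asks for a graph whose vertices are the group elements and whose only symmetries are the translations. Such a Cayley graph is called \emph{rigid}, or a graphical regular representation. Watkins observed that two infinite families of groups have no rigid undirected Cayley graph, and conjectured that they account for all but finitely many failures \cite{Wat71,Wat76}. For finite groups this was proved in a long series of papers concluded by Hetzel \cite{Het76} and Godsil \cite{God81}. The directed problem was solved by Babai \cite{Bab80}.

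\begin{nonothm}[Hetzel, Godsil, Babai]
All but five finite groups have a rigid directed Cayley graph. A finite group has a rigid undirected Cayley graph unless it is abelian of exponent greater than two, generalised dicyclic, or one of thirteen further groups.
\end{nonothm}

The two families consist precisely of the groups with a non-trivial automorphism that sends every element to itself or to its inverse. For infinite groups see \cite{LdlS22,Sut26}, and for random Cayley graphs see \cite{XZ23}.

Wasilewski \cite{Was24} attached a quantum Cayley graph $\Cay(\G,P)$ to a finite quantum group $\G$ and a projection $P\in C(\G)$. Brannan, Gromada, Matsuda, Skalski and Wasilewski \cite{BGMSW25} glued many such graphs together to prove a quantum Frucht's theorem, and then raised Watkins' problem in this setting: when is there a single $P$ for which the quantum automorphism group of $\Cay(\G,P)$ is $\G$? They found a directed graph of this kind on the dual of every non-abelian finite group \cite[Theorem 6.3]{BGMSW25}. Their argument depends on the commutativity of convolution on a group dual, which turns the adjacency matrix into a function on the group. For other quantum groups they obtained rigid \emph{edge-coloured} graphs, under additional hypotheses. Since then Junk \cite{Jun26} has classified the connected undirected Cayley graphs of the Kac--Paljutkin quantum group. We know of no earlier general existence result for quantum groups other than group duals, nor for undirected graphs.

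We solve both the directed and the undirected problem for all non-classical finite quantum groups of large order. The \emph{order} of $\G$ is $\dim C(\G)$, and $\G$ is \emph{non-classical} if $C(\G)$ is not commutative. Throughout, $D_0$ is an absolute constant.

\begin{thmx}[Theorem \ref{thm:directed}]\label{A}
Every non-classical finite quantum group $\G$ of order at least $D_0$ has a directed quantum Cayley graph without loops whose quantum automorphism group is $\G$.
\end{thmx}

For undirected graphs there are obstructions. Call an element \emph{symmetric} if it is fixed by the antipode, and call $\G$ \emph{exceptional} if one of the following holds:
\begin{enumerate}[label=(E\arabic*)]
\item some Hopf $*$-automorphism $\theta\neq\id$ of $C(\G)$ fixes all symmetric elements;
\item $C(\G)$ is not commutative, but its symmetric elements are central;
\item $C(\widehat\G)$ is not commutative, but its symmetric elements are central.
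\end{enumerate}
For classical groups these conditions describe Watkins' two families.

\begin{thmx}[Quantum Watkins theorem, Theorem \ref{thm:undirected}]\label{B}
A non-classical finite quantum group $\G$ of order at least $D_0$ has an undirected quantum Cayley graph with quantum automorphism group $\G$ if and only if it is not exceptional.
\end{thmx}

For such $\G$ the quantum Frucht's theorem therefore holds with no auxiliary vertices at all. Being exceptional is a strong restriction, as the next result shows.

\begin{thmx}[Corollary \ref{cor:examples}]
Every non-classical finite quantum group whose order is at least $D_0$ and is not divisible by $4$ has a rigid undirected quantum Cayley graph. The dual of a non-abelian group $\Gamma$ of order at least $D_0$ has one if and only if $\Gamma$ is not generalised dicyclic.
\end{thmx}

There are finitely many semisimple Hopf algebras in each dimension \cite{Ste97}, so these theorems leave finitely many non-commutative Hopf algebras undecided, as in the original form of Watkins' conjecture. Our $D_0$ is effective but very large, and we do not determine the exceptions below it. We also do not treat classical groups, since our method needs continuous families of projections.

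Let us describe the method. Every quantum symmetry of $\Cay(\G,P)$ respects the subspace $N(P)\subset C(\G)$ generated by $P$ under multiplication and convolution. This is a quantum Schur ring in the sense of Gromada \cite{Gro24}, and the goal is to make it as large as possible. Generic choices have been used to kill symmetries in \cite{CW22,CSW25,BGMSW25}. The difficulty here is that nothing is known about the structure of $\G$, and that Schur rings can come in continuous families (Remark \ref{rem:family}). If $N(P)$ is too small for generic $P$, then it moves with $P$, and its velocity is a derivation for both products. We exclude this in three steps, with $D$ the order of $\G$. First, a variational argument shows that $N(P)$ contains many small projections. Second, inner derivations for the two products are then almost orthogonal, so there are only $O(D^{31/32})$ directions of motion. Third, a single direction of motion generates at least $cD$ of them.

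The plan of the paper is as follows. Section \ref{sec:prelim} fixes notation, and Section \ref{sec:exceptional} identifies the obstruction. The three steps above occupy Sections \ref{sec:small}, \ref{sec:deform} and \ref{sec:gap}. In Section \ref{sec:main} we choose the discrete part of $P$ and prove the main theorems.

\section{Preliminaries}\label{sec:prelim}

The letters $C$ and $c$ stand for positive absolute constants. For background on quantum groups see \cite{NT13,VD97}.

\subsection{Two products on one Hilbert space}

Fix a finite quantum group $\G$ of order $D$ and write $H=C(\G)=\bigoplus_\alpha M_{n_\alpha}(\C)$. We call the summands \emph{blocks}. The Haar state is $\tau=D^{-1}\bigoplus n_\alpha\Tr$, and the antipode $S$ is a $\tau$-preserving involutive $*$-antiautomorphism. Let $\delta$ be the support projection of the counit $\epsilon$. Put
\[
x\star y=\sqrt D\,(\tau\otimes\id)\big((S(x)\otimes1)\Delta(y)\big),\qquad x^\dagger=S(x^*),\qquad \htau=D^{-1/2}\epsilon .
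\]
Then $\Hh=(H,\star,\dagger)$ is the algebra $C(\widehat\G)$. It has unit $\hat1=\sqrt D\,\delta$, Haar state $\htau$ and antipode $S$. Moreover $(x\star y)^*=x^*\star y^*$ and
\[
\langle x,y\rangle:=\tau(x^*y)=\htau(x^\dagger\star y).
\]
The two products play symmetric roles, and the adjoint of each determines the coproduct that goes with the other. We write $\|\cdot\|_p$ and $\|\cdot\|_{\hat p}$ for the $L^p$-norms of $(H,\tau)$ and $(\Hh,\htau)$. They agree for $p=2$.

The blocks of $H$ are the coefficient spaces of the irreducible representations of $\widehat\G$. If $e_{ij}$ are matrix units of a block of size $n$, then $(n^{-1}\sqrt D\,e_{ij})_{i,j}$ is such a representation, and both it and its transpose are unitary. This has the following consequences, each of which has a dual version.

\begin{enumerate}[label=(P\arabic*)]
\item If $x_1,\dots,x_m$ is an orthonormal basis of a one-sided ideal of $H$, then $\sum x_j\star x_j^\dagger=\sum x_j^\dagger\star x_j=m\hat1$. Hence $\sum\|y\star x_j\|_2^2=\sum\|x_j\star y\|_2^2=m\|y\|_2^2$ for all $y$.
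\item The centre $Z(H)$ is spanned by the characters of $\widehat\G$, so it is closed under $\star$. A central projection $z$ satisfies $\|z\|_{\hat\infty}\le\sqrt D\,\tau(z)$.
\item The $\star$-algebra generated by a family of blocks is a sum of blocks and a Hopf $*$-subalgebra of $\Hh$. Its dimension divides $D$ by \cite{NZ89}.
\end{enumerate}

We need the case $p=4$ of the noncommutative Khintchine inequality.

\begin{lem}\label{lem:flat}
Let $x_1,\dots,x_m$ be orthonormal elements of a one-sided ideal $I$ of $H$, and let $g=\sum\gamma_jx_j$ with independent real standard Gaussians $\gamma_j$. Then $\Ex\|g\|_{\hat4}^4\le3(\dim I)^2$. The same holds with the two products exchanged.
\end{lem}
\begin{proof}
By Wick's formula the expectation is the sum over $i,j$ of
\[
\htau(x_i^\dagger\star x_i\star x_j^\dagger\star x_j)+\htau(x_i^\dagger\star x_j\star x_j^\dagger\star x_i)+\htau(x_i^\dagger\star x_j\star x_i^\dagger\star x_j).
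\]
The first two sums are at most $(\dim I)^2$ by (P1). The third term is bounded by the second, by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Quantum Cayley graphs and Schur rings}

For $x\in H$ let $A_x=\sqrt D\,x\star(\cdot)$. The map $x\mapsto A_x$ takes multiplication to the Schur product and $*$ to complex conjugation of operators \cite[Section 4]{Was24}. For a projection $P\in H$, the \emph{quantum Cayley graph} $\Cay(\G,P)$ is the quantum graph with adjacency matrix $A_P$. It is undirected if $S(P)=P$, and has no loops if $\epsilon(P)=0$. Its quantum automorphism group $\Qut(\G,A_P)$ is the universal compact quantum group with a trace-preserving action on $H$ that commutes with $A_P$. The action $\Delta$ makes $\G$ a quantum subgroup of it, and the graph is \emph{rigid} if the two coincide.

\begin{defn}[{\cite[Definition 4.28]{Gro24}}]
A \emph{Schur ring} is a subspace $N\subset H$ that contains $1$ and $\delta$ and is closed under both products, $*$ and $S$. We write $N(Y)$ for the Schur ring generated by $Y\subset H$.
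\end{defn}

The orthogonal projection $E=E_N$ onto a Schur ring commutes with $*$ and $S$, and it is a trace-preserving conditional expectation for both products. In particular $N^\perp$ is an $N$-bimodule for both products. By (P3), the blocks contained in $N$ span a Hopf $*$-subalgebra of $\Hh$. Hence
\begin{equation}\label{eq:half}
\text{if the blocks contained in $N$ have total dimension $>D/2$, then $N=H$.}
\end{equation}

\begin{lem}\label{lem:criterion}
If $N(P)=H$, then $\Cay(\G,P)$ is rigid. If $\Cay(\G,P)$ is rigid, then every action on it commutes with all the operators $A_x$.
\end{lem}
\begin{proof}
The operators commuting with the universal action include $A_\delta$ and $A_1$, and they are closed under composition, adjoints, Schur products and conjugation. So the $x$ for which $A_x$ is such an operator form a Schur ring containing $P$. By \cite[Lemma 4.2]{BGMSW25}, an action that commutes with all $A_x$ has the form $(\id\otimes\gamma)\Delta$ for a Hopf $*$-morphism $\gamma$. For the universal action $\gamma$ is onto, by faithfulness, and is inverse to the canonical quotient map. Conversely, every action on a rigid graph has this form, and $\Delta$ commutes with all $A_x$.
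\end{proof}

\subsection{The real form}

The set $R=\{x\in H:S(x)=x^*\}$ is a real $*$-algebra with complexification $H$. Write
\[
R=\bigoplus_bM_{k_b}(\K_b),\qquad \K_b\in\{\R,\C,\Hq\},\qquad d_b=\dim_\R\K_b .
\]
We call the summands, and also their complexifications, \emph{real blocks}, and denote their units by $z_b$. According to its type $\R$, $\C$ or $\Hq$, a real block is one block of size $k_b$, two blocks of size $k_b$ exchanged by $S$, or one block of size $2k_b$. Ranks in a real block are taken over $\K_b$. A projection of rank one has trace $d_bk_b/D$, and $\sum d_bk_b^2=D$. The hermitian $k\times k$ matrices over $\K$, where $d=\dim_\R\K$, satisfy
\begin{equation}\label{eq:herm}
\dim\Herm_k(\K)=k+dk(k-1)/2\ \ge\ \max(k^2/2,\ dk^2/4).
\end{equation}
A real block is a \emph{division block} if $k_b=1$ and a \emph{matrix block} if $k_b\ge2$. Let $H_\mat\subset H$ be the sum of the matrix blocks. Put
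\[
\J=\{x:x=x^*=S(x)\},\qquad \J_\mat=\J\cap H_\mat,\qquad \Z=\J\cap Z(H),\qquad \J_0=\J\ominus\Z .
\]
The real space $\J$ is the self-adjoint part of $R$, and also of the analogous real form $\widehat R$ of $\Hh$. It is closed under $x\circ y:=x\star y+y\star x$. Its elements are real scalars on the division blocks, so $\J_0\subset\J_\mat$. Undirected Cayley graphs correspond to projections in $\J$. For a Schur ring $N$ we put $N_\R=N\cap R$.

Division blocks of type $\Hq$ will be called \emph{quaternion blocks}. They are classical in nature, a fact also exploited in \cite{FST12}.

\begin{lem}\label{lem:quat}
A quaternion block generates in $\Hh$ a Hopf $*$-subalgebra $C(B)$, where $B\subset SU(2)\subset\Hq$ is a finite non-abelian group. The traceless part of the block consists of the linear functions of $\operatorname{Im}g$, $g\in B$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item a generic rank one projection of the complex block generates $C(B)$ under $\star$ and $\dagger$;
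\item $C(B/{\pm1})$ is generated by real blocks of type $\R$, and one of them is a matrix block unless $B=Q_8$.
\end{enumerate}
\end{lem}
\begin{proof}
The corresponding unitary representation has the form $\left(\begin{smallmatrix}a&b\\-b^\dagger&a^\dagger\end{smallmatrix}\right)$. Unitarity forces $a,b$ to be commuting normal elements, which gives $B$. A rank one projection corresponds to a multiple of $g\mapsto\langle\xi,g\xi\rangle$, and for generic $\xi$ this function separates the points of $B$ \cite[Proposition 6.1]{BGMSW25}. Finally, $B/{\pm1}$ is a non-cyclic finite subgroup of $SO(3)$. So $\R^3$ splits into absolutely irreducible real representations, and these are all one-dimensional only for the Klein group.
\end{proof}

\section{Exceptional quantum groups}\label{sec:exceptional}

Classically, an automorphism that sends each $g$ to $g^{\pm1}$ preserves every undirected Cayley graph. The next result is the quantum counterpart of this remark. Case (E2) also shows that no central Cayley graph of a non-classical $\G$ is rigid, which for $\widehat{S_3}$ is \cite[Proposition 6.10]{BGMSW25}.

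\begin{prop}\label{prop:obstruction}
An exceptional finite quantum group has no rigid undirected Cayley graph.
\end{prop}
\begin{proof}
Suppose that $P\in\J$ and that $\Cay(\G,P)$ is rigid. The action given by $\Delta^{\mathrm{op}}$ commutes with $A_x$ exactly when $x$ is central in $\Hh$. So in case (E3) it commutes with $A_P$ but not with all $A_x$, contradicting Lemma \ref{lem:criterion}.

Since $x=A_x\delta$, the same lemma shows that an action on the graph which fixes $\delta$ is trivial. In case (E1) the automorphism $\theta$ violates this. In case (E2) consider, in Sweedler notation,
\[
h\triangleright y=h_{(2)}\,y\,S(h_{(1)}),\qquad h,y\in H .
\]
As $S^2=\id$, this makes $H$ a module $*$-algebra over $H^{\mathrm{cop}}$, with $\tau$ invariant. So it is an action of the finite quantum group dual to $H^{\mathrm{cop}}$. Its fixed points form $Z(H)$, so it fixes $\delta$ and is non-trivial. For a tracial functional $\omega$ we have
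\[
(\omega\otimes\id)\Delta(h\triangleright y)=\omega\big(h_{(3)}y_{(1)}S(h_{(2)})\big)\,h_{(4)}y_{(2)}S(h_{(1)})=h\triangleright(\omega\otimes\id)\Delta(y).
\]
Thus the action commutes with $A_P$, because $P$ is central. This is again a contradiction.
\end{proof}

There is no other obstruction at the level of Schur rings.

\begin{prop}\label{prop:exceptional}
$N(\J)=H$ if and only if $\G$ is not exceptional.
\end{prop}
\begin{proof}
In the three exceptional cases, the fixed points of $\theta$, the centre of $H$ and the centre of $\Hh$ are respectively proper Schur rings containing $\J$.

Conversely, put $N=N(\J)$ and suppose that $M=N^\perp\ne0$. Every $m\in M$ satisfies $S(m)=-m$. The ring $N$ contains every $z_b$. It contains $H_\mat$, since $\Herm_k(\K)$ generates $M_k(\K)$ for $k\ge2$. In a division block, $N_\R$ is a subalgebra isomorphic to $\R$, $\C$ or $\Hq$. Call a quaternion block \emph{bare} if this subalgebra is $\R$. If no block is bare, then $M\cdot M\subset N$, so $\theta=2E_N-\id$ is multiplicative. The same applies to $\Hh$. So if neither algebra has a bare block, then $\theta$ is a unitary which preserves both products, $*$ and $S$, and (E1) holds.

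By symmetry it remains to show that a bare block of $H$ forces (E2). From now on products are taken in $\Hh$, whose coproduct we denote by $\hat\Delta$. Let $F$ be the Hopf $*$-subalgebra of $\Hh$ spanned by the blocks contained in $N$. It contains $H_\mat$ and all real blocks of type $\R$. For $x\in F$ and $m\in M$ we have $xm\in M$, so $S(xm)=-xm$. This says that
\begin{equation}\label{eq:flip}
xm=mS(x).
\end{equation}
Let $B$ be the group attached to the bare block. By Lemma \ref{lem:quat}, $F\supset C(B/{\pm1})$ and $M$ contains the coordinates of $\operatorname{Im}g$. These have no common zero outside $\pm1$. So \eqref{eq:flip} gives $x=S(x)$ for all $x\in C(B/{\pm1})$. Hence $B/{\pm1}$ has exponent two, and $B=Q_8$.

Let $m_0,\dots,m_3\in C(Q_8)$ be the coordinates of $g\in\Hq$, so that $m_1,m_2,m_3\in M$. The elements $q_a=m_a^2$ are the minimal projections of $C(Q_8/{\pm1})$, and they are central in $F$ by \eqref{eq:flip}. The multiplication rule for quaternions gives $(q_1\otimes q_2)\hat\Delta(m_3)=\pm m_1\otimes m_2$. Apply $\hat\Delta$ to $xm_3=m_3S(x)$ and multiply on the left by $q_1\otimes q_2$. We get
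\[
\hat\Delta(x)(m_1\otimes m_2)=(m_1\otimes m_2)\hat\Delta(S(x)),\qquad x\in F .
\]
By \eqref{eq:flip} the left side also equals $(m_1\otimes m_2)\hat\Delta^{\mathrm{op}}(S(x))$. So $(q_1\otimes q_2)(\hat\Delta-\hat\Delta^{\mathrm{op}})=0$ on $F$, and likewise for any two distinct non-zero indices.

The dual Hopf algebra $F^*$ is graded by the Klein group, with components $F^*_a=(q_aF)^*$. Each $F_a^*$ is a non-zero subcoalgebra stable under the antipode. So $1\in F_a^*F_a^*$, and therefore $F_a^*F_b^*=F^*_{a+b}$. We have shown that $F_1^*,F_2^*,F_3^*$ commute with one another. Any two of them generate $F^*$, so $F^*$ is commutative. Hence every block in $F$ has size one, and $H_\mat=0$. Thus $\J$ is central in $H$, while $H$ has a quaternion block. This is (E2).
\end{proof}

\section{Generic Cayley graphs and small projections}\label{sec:small}

In this and the next two sections we assume that $H_\mat\neq0$. Fix a projection $Q\in\J$ supported on the division blocks. Let $X$ be the set of projections $P\in\J$ which agree with $Q$ on the division blocks and have rank $r_b=\lfloor k_b/2\rfloor$ in each matrix block. This is a product of Grassmannians, so it is compact and connected. Its tangent space at $P$ is
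\[
T_P=\{x+x^*:x\in PR(1-P)\}\subset\J_0 .
\]
For $P\in X$, the ring $N(P)$ is spanned by the \emph{words} in $P$, $1$ and $\delta$ formed with the two products. Words are polynomial in $P$. So the set $\Omega\subset X$ on which $\dim N(P)$ is maximal is open and dense, and has full measure. The core of the paper is the following statement.

\begin{thm}\label{thm:core}
If $D$ exceeds an absolute constant, then for every $Q$ there is $P\in X$ with $H_\mat\subset N(P)$.
\end{thm}

\begin{remark}\label{rem:family}
This would be easy if $H$ had finitely many Schur rings, as a classical group does. In general it does not. Let $\Gamma$ be the non-abelian group of order $27$ and exponent $3$, let $H=C(\Gamma)\otimes\C[\Gamma]$, and let $\alpha$ be conjugation by a unitary of $\R[\Gamma]$. Then $x=\sum_g\delta_g\otimes\alpha(\lambda_g)$ is a unitary of order three. So is its Fourier transform $\sum_h\alpha^{-1}(\lambda_h)\otimes\delta_h$. Hence $1,\delta,x,x^*$ span a Schur ring, and it varies continuously with $\alpha$.
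\end{remark}

We first show that $N(P)$ contains a second projection in almost general position with respect to $P$. This projection will be a maximum point of a spectral function, much as in the proof that a section of a polar action meets every orbit. We use the dimension theory of semialgebraic sets freely \cite{BCR98}.

Put $\lambda=D^{1/16}$ and $\mathcal B=\{x\in\J:\|x\|_{\hat\infty}\le\lambda\}$. For $x\in\J$ let $x-y(x)$ be the nearest point of $\mathcal B$, and put $\Phi(x)=\|y(x)\|_2^2$. The function $\Phi$ is convex, semialgebraic and $C^1$, with gradient $2y(x)$. The element $y(x)$ is obtained by applying $t\mapsto\operatorname{sgn}(t)\max(|t|-\lambda,0)$ to $x$ in $\Hh$. In particular $y(P)\in N(P)$.

\begin{lem}\label{lem:max}
The set $X_{\max}$ on which $\Phi|_X$ attains its maximum has dimension at most $6D^{7/8}$.
\end{lem}
\begin{proof}
For $P\in X$ the support of $y(P)$ in $\Hh$ has trace at most $\lambda^{-2}$. Hermitian matrices of size $n$ and rank $r$ depend on at most $2nr$ parameters. So $y(P)$ ranges over a set of dimension at most $2D\lambda^{-2}=2D^{7/8}$. It remains to bound the fibres of $y$ on $X_{\max}$.

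Let $P_1\in X_{\max}$ and $y=y(P_1)$. Let $X_y$ be the set of maximum points of $\langle y,\cdot\rangle$ on $X$. By convexity, $\Phi(P)\ge\Phi(P_1)+2\langle y,P-P_1\rangle$. Hence $P_1\in X_y\subset X_{\max}$, and in particular $X_y$ contains the fibre over $y$. Let $P\in X_y$. Since $y$ is normal to $\mathcal B$ at $P_1-y$, we have $\langle y,P-y(P)\rangle\le\langle y,P_1-y\rangle$, that is, $\langle y,y(P)\rangle\ge\|y\|_2^2$. As $\|y(P)\|_2=\|y\|_2$, we get $y(P)=y$. Thus
\begin{equation}\label{eq:ties}
\|P-P'\|_{\hat\infty}\le2\lambda\qquad(P,P'\in X_y).
\end{equation}

Diagonalising $y$ in each matrix block shows that $X_y$ is a product of Grassmannians. More precisely, there are projections $e_1\le P_1$ and $e_2\le1-P_1$ in $R$ such that $X_y$ is the orbit of $P_1$ under the unitaries of $(e_1+e_2)R(e_1+e_2)$. Its tangent space at $P_1$ is $T'=\{x+x^*:x\in e_1Re_2\}$. If $x\in e_1Re_2$ is a partial isometry, then $x+x^*$ is the difference of the two points
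\[
P_1+\tfrac12\big(x^*x-xx^*\pm(x+x^*)\big)\in X_y .
\]
Every contraction is a convex combination of partial isometries, so \eqref{eq:ties} gives $\|w\|_{\hat\infty}\le2\lambda\|w\|_\infty$ for $w\in T'$. The orthogonal projection onto $T'+iT'$ is $E'x=e_1x^+e_2+e_2x^+e_1$, where $x^+=(x+S(x))/2$. It is contractive for $\|\cdot\|_\infty$. Hence $\|E'x\|_{\hat\infty}\le4\lambda\|x\|_\infty$, and by duality
\[
\|E'x\|_1\le4\lambda\|x\|_{\hat1}\qquad(x\in H).
\]

Let $p$ be a minimal projection of $\Hh$ in a block of size $n\le\sqrt D$. Let $x_1,\dots,x_n$ be an orthonormal basis of $p\star H$, and let $g=\sum\gamma_jx_j$ be Gaussian. Then $\|g\|_{\hat1}\le\htau(p)^{1/2}\|g\|_2\le D^{-1/4}\|g\|_2$. Write $[\,\cdot\,]_s$ for the $L^s$-norm with respect to $\Ex\otimes\tau$. H\"older's inequality gives
\[
[E'g]_2^2\le[E'g]_{4/3}\,[g]_4\le[E'g]_1^{1/2}\,[E'g]_2^{1/2}\,[g]_4 .
\]
By Lemma \ref{lem:flat},
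\[
[E'g]_2^3\le[E'g]_1\,[g]_4^2\le4\lambda D^{-1/4}\sqrt n\cdot\sqrt3\,n\le7D^{-3/16}n^{3/2}.
\]
So $\sum_j\|E'x_j\|_2^2=[E'g]_2^2\le4D^{-1/8}n$. Summing over a partition of $\hat1$ into minimal projections gives $\dim T'=\Tr E'\le4D^{7/8}$.
\end{proof}

\begin{prop}\label{prop:small}
There are $P\in\Omega$ and a central projection $e$ of $N(P)_\R$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every minimal projection of $N(P)_\R$ under $e$ has trace at most $\eta:=16D^{-1/16}$.
\item If $c_b$ is the rank of $1-e$ in the real block $b$, then $\sum_{b:\,c_b\ge2}d_bc_b^2\le CD^{7/8}$.
\end{enumerate}
\end{prop}
\begin{proof}
The critical set of $\Phi|_X$ is a finite union of connected manifolds, so there are finitely many critical values. Let $U$ be the non-empty open set of those $P\in\Omega$ at which $\Phi$ exceeds every non-maximal critical value.

We claim that $N(P)$ meets $X_{\max}$ for each $P\in U$. Let $P_1$ maximise $\Phi$ on the compact set $N(P)\cap X$. Put $a=[y(P_1),P_1]$, a skew-adjoint element of $N(P)_\R$. The curve $e^{ta}P_1e^{-ta}$ stays in $N(P)\cap X$, and its initial velocity is the orthogonal projection of $y(P_1)$ onto $T_{P_1}$. This projection must therefore vanish. So $P_1$ is a critical point of $\Phi|_X$ with $\Phi(P_1)\ge\Phi(P)$, and hence $P_1\in X_{\max}$.

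Next fix any $P_1\in X$, and work in one matrix block, with $k=k_b$ and $r=r_b$. Split $\K_b^k=\K_b^r\oplus\K_b^{k-r}$ according to $P_1$. Since $k-r\ge r$, polar decomposition shows that every projection $P$ of rank $r$ is the range projection of an isometry
\[
\begin{pmatrix}\Gamma^{1/2}\\ W(1-\Gamma)^{1/2}\end{pmatrix},\qquad \Gamma=P_1PP_1\in\Herm_r(\K_b),\quad W\colon\K_b^r\to\K_b^{k-r}\text{ an isometry}.
\]
The pairs $(\Gamma,W)$ form a set of dimension $d_br(k-r)$, which is the dimension of the Grassmannian. Let $m_b(t)$ be the multiplicity of $t$ as an eigenvalue of $\Gamma$ in block $b$. Call $(P_1,P)$ \emph{bad} if $\sum_bm_b(t)^2>16D^{7/8}$ for some $t$. Prescribing an eigenvalue of multiplicity $m$ has codimension $\dim\Herm_m(\K_b)\ge m^2/2$. So for fixed $P_1$ the bad $P$ form a set of codimension at least $8D^{7/8}-1$ in $X$. By Lemma \ref{lem:max}, the set of $P$ that are bad for some $P_1\in X_{\max}$ has positive codimension. Choose $P\in U$ outside it, and choose $P_1\in N(P)\cap X_{\max}$.

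The element $(P-P_1)^2\in N(P)_\R$ vanishes on the division blocks, and equals $(1-\Gamma)\oplus W(1-\Gamma)W^*$ on each matrix block. For $t\ne1$, its spectral projection at $1-t$ has trace
\[
\frac2D\sum_bm_b(t)d_bk_b\le\frac2D\Big(4\sum_bm_b(t)^2\Big)^{1/2}\Big(\sum_bd_bk_b^2\Big)^{1/2}\le\eta .
\]
Let $e$ be the central support of $(P-P_1)^2$ in $N(P)_\R$. Then (i) holds. The projection $1-e$ lies under the kernel of $(P-P_1)^2$, so $c_b\le2m_b(1)+1$ in each matrix block. If $c_b\ge2$, then $c_b\le3m_b(1)$, and (ii) follows.
\end{proof}

\section{Deformations of Schur rings}\label{sec:deform}

For $P\in\Omega$ write $N=N(P)$, $E=E_N$ and $T=T_P$. Since $P\in N$, the map $E$ preserves $T$. Put
\[
V=T\cap N^\perp=(1-E)T .
\]
These are the directions in which $N(P)$ moves.

\begin{lem}\label{lem:derivation}
For $v\in V$ there is a linear map $\varphi_v\colon N\to N^\perp$, depending linearly on $v$, which is a derivation for both products and satisfies $\varphi_v(P)=v$. It maps $N\cap\J$ into $\J_0\cap N^\perp$.
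\end{lem}
\begin{proof}
Choose words $w_i$ whose values at $P$ form a basis of $N$. As $P\in\Omega$, their values form a basis of $N(P')$ for all $P'\in X$ near $P$. So any linear combination $w$ of words satisfies $w(P')=\sum c_i(P')w_i(P')$ with smooth $c_i$. Differentiating along $v$ gives
\[
(1-E)\partial_vw=\sum c_i(P)(1-E)\partial_vw_i .
\]
Hence $\varphi_v(w(P))=(1-E)\partial_vw$ is well defined. It satisfies both Leibniz rules, since $E$ is a bimodule map for both products. If $w(P)\in\J$, we may symmetrise $w$ so that it takes values in $\J$, and then $\varphi_v(w(P))\in\J$. Finally, a derivation of a finite-dimensional C*-algebra into a bimodule is inner. So the values of $\varphi_v$ are commutators in $H$, and they are orthogonal to $Z(H)$.
\end{proof}

We shall use these derivations only on $N\cap\J$, where the quaternion blocks are invisible. For this we need a Poincar\'e inequality. A \emph{symmetry} is a self-adjoint unitary.

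\begin{lem}\label{lem:poincare}
For every Schur ring $N$ there is a finitely supported probability measure $\mu$ on the symmetries in $N\cap\J$ such that
\[
\|a\|_2^2\le18\int\|[a,s]\|_2^2\,d\mu(s)
\]
for all $a\in H$ orthogonal to the commutant of $N\cap\J$. The same holds for $\Hh$.
\end{lem}
\begin{proof}
For a simple summand $M_m(\K)$ of $N_\R$ take the group $\{\pm1\}$ if $m=1$. If $m\geq2$, take $O(m)$, $\{u\in U(m):\det u=\pm1\}$ or $Sp(m)$, according to $\K$. Let $\mathcal U$ be the product of these groups. It contains all symmetries of $N_\R$.

Each $u\in\mathcal U$ is a product of six symmetries (compare \cite{Rad69}). Indeed, an orthogonal matrix is a product of two, and so is $\diag(z,\bar z)$ for $|z|=1$. A complex diagonal unitary of determinant one can be written as
\[
\diag(z_1,\bar z_1,z_3,\bar z_3,\dots)\cdot\diag(1,z_2,\bar z_2,z_4,\bar z_4,\dots),
\]
so it is a product of four symmetries. Determinant $-1$ needs one more. An element of $Sp(m)$ is conjugate to a complex diagonal matrix. That matrix is the product of one of determinant one and of $\diag(z,z,1,\dots,1)$, and the latter is conjugate in $Sp(m)$ to $\diag(z,\bar z,1,\dots,1)$.

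So $\mathcal U$ has the same commutant as $N\cap\J$. Write $u=s_1(u)\cdots s_6(u)$ measurably. For $a$ orthogonal to the commutant,
\[
\|a\|_2^2=\frac12\int_{\mathcal U}\|[a,u]\|_2^2\,du\le3\sum_{k=1}^6\int_{\mathcal U}\|[a,s_k(u)]\|_2^2\,du .
\]
Carath\'eodory's theorem, applied to these quadratic forms, makes the support finite.
\end{proof}

\begin{prop}\label{prop:few}
If $P$ is as in Proposition \ref{prop:small}, then $\dim V\le CD^{31/32}$.
\end{prop}
\begin{proof}
Extend $v\mapsto\varphi_v$ complex-linearly to $V_\C=V+iV$. The map $\varphi_v$ is inner for both products. So there are unique $a_v,b_v\in H$, orthogonal to the commutants of $N\cap\J$ in $H$ and in $\Hh$ respectively, such that
\begin{equation}\label{eq:two}
\varphi_v(x)=a_vx-xa_v=b_v\star x-x\star b_v\qquad(x\in N\cap\J).
\end{equation}
Both depend linearly on $v$. They determine $v$, because $v=\varphi_v(P)$. We shall bound each of them in terms of the other.

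Let $\hat\mu$ be the measure given by Lemma \ref{lem:poincare} for $\Hh$. By \eqref{eq:two},
\begin{equation}\label{eq:F1}
\|b_v\|_2^2\le18\int\|[a_v,s]\|_2^2\,d\hat\mu(s)=\langle a_v,F_1a_v\rangle ,
\end{equation}
where $F_1$ is a positive operator on $H$ that does not depend on $v$. Each $s$ here has $\|s\|_2=1$, so multiplication by $s$ on either side has Hilbert--Schmidt norm $\sqrt D$. Hence $\Tr F_1\le72D$.

For the opposite bound, let $e$ be as in Proposition \ref{prop:small}. If $c_b\le1$, then every element of $N\cap\J$ acts as a scalar on $z_b(1-e)$. So the corner $z_b(1-e)H(1-e)$ lies in the commutant, and $a_v$ is orthogonal to it. By (ii), the condition $(1-e)a_v(1-e)=0$ therefore defines a subspace $V_1\subset V_\C$ of codimension at most $CD^{7/8}$.

Let $v\in V_1$ and $a=a_v$, and let $s\in N\cap\J$ be a symmetry. Choose minimal projections $p_j$ of $N_\R$ with $\sum p_j=e$ and $sp_j=\pm p_j$. Then $a'=\sum p_jap_j$ commutes with $s$. Since $(1-e)a(1-e)=0$,
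\begin{align*}
\tfrac14\|[a,s]\|_2^2\le\|a-a'\|_2^2&\le\|ea-a'\|_2^2+\|ae-a'\|_2^2\\
&=\Big\|\sum_jp_j[a,p_j]\Big\|_2^2+\Big\|\sum_j[a,p_j]p_j\Big\|_2^2 .
\end{align*}
Substitute $[a,p_j]=b_v\star p_j-p_j\star b_v$. The right side is then expressed through four operators applied to $b_v$, namely
\[
b\mapsto\sum p_j(p_j\star b),\quad b\mapsto\sum p_j(b\star p_j),\quad b\mapsto\sum(p_j\star b)p_j,\quad b\mapsto\sum(b\star p_j)p_j .
\]
The adjoint of the first sends $x\in p_jH$ to $p_j\star x$, and it vanishes on $(1-e)H$. By (P1) and (i), its squared Hilbert--Schmidt norm is
\[
\sum_j\dim(p_jH)\,\|p_j\|_2^2=D\sum_j\tau(p_j)^2\le\eta D .
\]
The other three are treated in the same way. Integrating over $s$ and using Lemma \ref{lem:poincare}, we obtain a positive operator $F_2$ with
\begin{equation}\label{eq:F2}
\|a_v\|_2^2\le\langle b_v,F_2b_v\rangle\quad(v\in V_1),\qquad\Tr F_2\le576\,\eta D .
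\end{equation}

Put $t=\eta^{-1/2}$. The operator $F_1$ has at most $72\sqrt\eta D$ eigenvalues above $t$, and $F_2$ has at most $1152\sqrt\eta D$ eigenvalues above $1/(2t)$. Suppose that $v\in V_1$, that $a_v$ is orthogonal to the former eigenvectors, and that $b_v$ is orthogonal to the latter. Then \eqref{eq:F1} and \eqref{eq:F2} give $\|a_v\|_2^2\le\frac12\|a_v\|_2^2$, so $v=0$. Hence $\dim V_1\le C\sqrt\eta D\le CD^{31/32}$.
\end{proof}

\section{From few deformations to none}\label{sec:gap}

We keep the notation of Section \ref{sec:deform}. We now show that if $H_\mat\not\subset N$, then $\dim V\ge cD$. For $v\in\J$ consider the symmetric operator $\Lambda_v\colon x\mapsto v\circ x$ on $\J$, and let $\sigma(v)$ be the trace of the support of $v$ in $\Hh$. We bound the rank of $\Lambda_v$ from both sides.

\begin{lem}\label{lem:upper}
For $v\in V$ we have $\rk(\Lambda_v|_{\J_0})\le C\dim V$.
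\end{lem}
\begin{proof}
Let $\kappa$ be the codimension of $N\cap\J_\mat$ in $\J_\mat$. We first show that $\kappa\le49\dim V$. We have
\[
\J_\mat=T\oplus P\J_\mat P\oplus(1-P)\J_\mat(1-P),
\]
and $T_1=T\cap N$ has codimension $\dim V$ in $T$. For $s,t\in T_1$ the element $st+ts$ commutes with $P$, and both of its corners lie in $N\cap\J_\mat$. Let $Y$ be the space of $m\in P\J_\mat P$ that are orthogonal to all these elements. For $m\in Y$, the symmetric operator $K_m\colon t\mapsto mt+tm$ on $T$ compresses to zero on $T_1$. Hence, with $(v_i)$ an orthonormal basis of $V$,
\[
\|K_m\|_\HS^2\le2\sum_i\|mv_i+v_im\|_2^2 .
\]
In block $b$ the operator $K_m$ is left multiplication by $m$ on $r_b\times(k_b-r_b)$ matrices. So
\[
\|K_m\|_\HS^2=\sum_b\frac{k_b-r_b}{k_b}\,D\|z_bm\|_2^2\ge\frac D3\|m\|_2^2 .
\]
Now sum over an orthonormal basis of $Y$. Multiplication by $v_i$ on either side has Hilbert--Schmidt norm $\sqrt D$, so $D\dim Y/3\le8D\dim V$. The other corner is handled in the same way, using $r_b/k_b\ge1/3$. This proves the bound on $\kappa$.

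The space $W=\J_0\cap N^\perp$ has dimension at most $\kappa$. For $x\in N\cap\J$, Lemma \ref{lem:derivation} gives
\[
v\circ x=\varphi_v(P\circ x)-P\circ\varphi_v(x)\in W+P\circ W .
\]
So $\Lambda_v$ has rank at most $2\kappa$ on $N\cap\J_\mat$, and at most $3\kappa$ on $\J_\mat\supset\J_0$.
\end{proof}

\begin{lem}\label{lem:lower}
For $v\in\J_0$ we have $\rk(\Lambda_v|_{\J_0})\ge\sigma(v)^2D/16$.
\end{lem}
\begin{proof}
Consider a simple summand $M_k(\K)$ of $\widehat R$, with $d=\dim_\R\K$, in which $v$ has $r_+$ positive and $r_-$ negative eigenvalues. Put $r=r_++r_-$. The operator $\Lambda_v$ is injective on the corners $\Herm_{r_+}(\K)\oplus\Herm_{r_-}(\K)$, which have dimension at least $dr^2/8$ by \eqref{eq:herm}. Summing over the summands,
\[
\sigma(v)=\frac1D\sum dkr\le\Big(\frac1D\sum dr^2\Big)^{1/2},\qquad\text{so}\qquad\rk\Lambda_v\ge\sigma(v)^2D/8 .
\]
For $z,z'\in\Z$ we have $\langle\Lambda_vz,z'\rangle=\langle v,z\circ z'\rangle=0$ by (P2). Thus $\Lambda_v$ maps $\Z$ into $\J_0$. As $\Lambda_v$ is symmetric, $\rk(\Lambda_v|_\Z)\le\rk(\Lambda_v|_{\J_0})$. Hence $\rk\Lambda_v\le2\rk(\Lambda_v|_{\J_0})$.
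\end{proof}

It remains to find $v\in V$ with large support in $\Hh$. Let $q$ be a minimal projection of $R$ that lies in a matrix block and commutes with $P$. Define the \emph{row} of $q$ to be $\mathcal R_q=qR(1-P)$ if $q\le P$, and $\mathcal R_q=qRP$ otherwise. Then $\dim\mathcal R_q\ge D\tau(q)/3$.

\begin{lem}\label{lem:row}
If $H_\mat\not\subset N$, then for some $q$ an orthonormal basis $(x_j)$ of $\mathcal R_q$ satisfies
\[
\sum_j\|(1-E)x_j\|_2^2\ge\tfrac17\dim\mathcal R_q .
\]
\end{lem}
\begin{proof}
Choose a partition of $1$ into minimal projections of $N_\R$ that commute with $P$.

Suppose first that some member $p$ meets a matrix block and is not minimal in $R$. Choose orthogonal minimal projections $q,q'\le p$ of $R$, with $q$ in a matrix block. For $x\in pN_\R$ the element $xx^*$ is a real multiple of $p$, so
\[
\|qx\|_2^2=\frac{\tau(q)}{\tau(p)}\|x\|_2^2,
\]
and similarly for $q'$. Since $E(qR)\subset pN_\R$, this has two consequences. First, $\|Ex\|_2^2\le\frac{\tau(q)}{\tau(p)}\|x\|_2^2$ for $x\in qR$, because $\|Ex\|_2^2=\langle qEx,x\rangle$. Second, $\dim E(qR)\le\dim pN_\R\le\dim q'R=D\tau(q')$. If $\tau(q')\ge\tau(q)/6$, the first fact gives $\sum\|Ex_j\|_2^2\le\frac67\dim\mathcal R_q$. Otherwise the second gives $\sum\|Ex_j\|_2^2\le D\tau(q)/6\le\frac12\dim\mathcal R_q$.

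Suppose now that all members meeting matrix blocks are minimal in $R$. Fix a matrix block $b$ not contained in $N$, and let $q_1,\dots,q_k$ be the members lying in it. Their rows are $E$-invariant. So it suffices to find $i$ such that $\mathcal R_{q_i}\cap N$ has at most half the dimension of $\mathcal R_{q_i}$. Write $i\sim j$ if $q_iN_\R q_j\neq0$. This is an equivalence relation. For $i\sim j$ the dimension of $q_iN_\R q_j$ equals that of the division algebra $q_iN_\R q_i$, so it is either $d_b$ or at most $d_b/2$. If no suitable $i$ exists, this dimension is always $d_b$, and the class of each $i$ contains more than half of the indices on the other side of $P$. Then there is only one class, so $N$ contains the block $b$, a contradiction.
\end{proof}

\begin{lem}\label{lem:wide}
If $H_\mat\not\subset N$, then some $v\in V$ has $\sigma(v)\ge c$. In any case, $\dim\J_0\ge cD$.
\end{lem}
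\begin{proof}
For the first claim put $\Pi=1-E$ and take $q$ from Lemma \ref{lem:row}. For the second put $\Pi=\id$ and take any $q$. Let $g=\sum\gamma_jx_j$ be the standard Gaussian vector of $\mathcal R_q$, and put $v=\Pi g+(\Pi g)^*\in\Pi T$. Write $m=D\tau(q)=\dim qH$. Then $\Ex\|v\|_2^2\ge2m/21$.

The map $E$ is a conditional expectation on $\Hh$, and $*$ is isometric for $\|\cdot\|_{\hat4}$. So $\|v\|_{\hat4}\le4\|g\|_{\hat4}$, and Lemma \ref{lem:flat} gives $\Ex\|v\|_{\hat4}^2\le16\sqrt3\,m$. Since $\|v\|_2^2\le\sigma(v)^{1/2}\|v\|_{\hat4}^2$, some value of $v$ has $\sigma(v)\ge c$. This is the first claim. The second follows from Lemma \ref{lem:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Take $P$ as in Proposition \ref{prop:small}. If $H_\mat\not\subset N(P)$, then Lemmas \ref{lem:wide}, \ref{lem:lower} and \ref{lem:upper} give $\dim V\ge cD$. For large $D$ this contradicts Proposition \ref{prop:few}.
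\end{proof}

\section{Rigid quantum Cayley graphs}\label{sec:main}

\subsection{The division blocks}

Assume that $H_\mat\neq0$, and let $L$ be the Hopf $*$-subalgebra of $\Hh$ generated by $H_\mat$. It is a sum of real blocks, contains $\delta$, and has dimension at least $cD$ by Lemma \ref{lem:wide}. Let $z_L$ be the sum of the $z_b$ that lie in $L$. All real blocks outside $L$ are division blocks. We separate them by tossing coins.

\begin{lem}\label{lem:coins}
If $D$ exceeds an absolute constant, there is a projection $Q\in\J$ with $Q\le1-z_L$ and $\tau(Q)\le\tau(1-z_L)/2$ such that every Schur ring containing $L$ and $Q$ contains $\J$.
\end{lem}
\begin{proof}
For distinct real blocks $b,b'$ outside $L$ put
\[
\zeta=\frac{z_b}{\tau(z_b)}-\frac{z_{b'}}{\tau(z_{b'})},\qquad M=\operatorname{span}(L\star\zeta\star L)\subset L^\perp .
\]
The space $M$ is $S$-invariant. Let $M^+$ be its symmetric part. We claim that $\dim M^+\ge\dim L/32$.

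We have $\|\zeta\|_2^2\ge D/2$, and $\|\zeta\|_{\hat\infty}\le2\sqrt D$ by (P2). So the map $x\mapsto x\star\zeta$ on $L$ has squared norm at most $8\|\zeta\|_2^2$. By (P1) its squared Hilbert--Schmidt norm is $\|\zeta\|_2^2\dim L$. Hence $\dim M\ge\dim L/8$.

Now make $M$ a left module over the convolution algebra $L\otimes L$ by $(x\otimes x')m=x\star m\star S(x')$. Decompose $M=\bigoplus M_{\pi,\pi'}$ into isotypic components, where $\pi,\pi'$ run over the irreducible representations of this algebra $L$. The map $S$ exchanges $M_{\pi,\pi'}$ and $M_{\pi',\pi}$, so for $\pi\ne\pi'$ half of their sum is symmetric. On $M_{\pi,\pi}=\C^n\otimes\C^n\otimes Y$, where $n=\dim\pi$, the map $S$ is the flip tensored with an involution of the multiplicity space $Y$. If $n\ge2$, the symmetric part has dimension at least $\binom n2\dim Y\ge\frac14\dim M_{\pi,\pi}$. If $n=1$, then $M_{\pi,\pi}$ is spanned by the component of $\zeta$, which is symmetric. So $\dim M^+\ge\dim M/4$, and the claim follows.

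Let $Q$ be the sum of a uniformly random subset of the $z_b$ outside $L$. These $z_b$ span the symmetric part of $L^\perp$. A subspace of codimension $m$ contains at most a fraction $2^{-m}$ of the zero-one vectors. So $Q\perp M$ with probability at most $2^{-\dim L/32}$. There are fewer than $D^2$ pairs $b,b'$, and $\tau(Q)\le\tau(1-z_L)/2$ with probability at least $1/2$. For large $D$ we can therefore choose $Q$ satisfying the trace bound and not orthogonal to any of the spaces $M$.

Let $N$ be a Schur ring containing $L$ and $Q$. It contains $L\star Q\star L$, so no $\zeta$ is orthogonal to $N$. This means that $E_N\zeta\in N\cap\J$ takes different values on $b$ and $b'$. So the algebra $(1-z_L)(N\cap\J)\subset N$ separates the real blocks outside $L$, and contains all their units. Hence $\J\subset N$.
\end{proof}

Choose $D_0$ so that Theorem \ref{thm:core} and Lemma \ref{lem:coins} hold for $D\ge D_0$.

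\begin{prop}\label{prop:best}
If $D\ge D_0$ and $H_\mat\neq0$, there is a projection $P\in\J$ with $\epsilon(P)=0$ and $N(P)=N(\J)$, and with $(1-z_L)P=Q$ as in Lemma \ref{lem:coins}.
\end{prop}
\begin{proof}
Apply Theorem \ref{thm:core} to this $Q$. Then $N(P)$ contains $L$, and so it contains $Q=(1-z_L)P$. Hence it contains $\J$. The block of $\delta$ is a division block inside $L$, so $\epsilon(P)=0$.
\end{proof}

\subsection{Undirected version}

\begin{thm}[Quantum Watkins theorem]\label{thm:undirected}
Let $\G$ be a non-classical finite quantum group of order at least $D_0$. If $\G$ is not exceptional, it has a rigid undirected Cayley graph without loops. If $\G$ is exceptional, it has no rigid undirected Cayley graph.
\end{thm}
\begin{proof}
The second statement is Proposition \ref{prop:obstruction}. If $\G$ is not exceptional, then $H_\mat\ne0$ because (E2) fails, and $N(\J)=H$ by Proposition \ref{prop:exceptional}. Now apply Proposition \ref{prop:best} and Lemma \ref{lem:criterion}.
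\end{proof}

\begin{remark}
Rigid graphs are typical. Let $\G$ be as in the first statement. Choose $Q$ by tossing coins as above, and then choose $P\in X$ according to the invariant measure. If $N(P)=H$ for one $P\in X$, then this holds on all of $\Omega$. So $\Cay(\G,P)$ is rigid with probability at least $1-D^22^{-cD}$.
\end{remark}

\subsection{Directed version}

\begin{thm}\label{thm:directed}
Let $\G$ be a non-classical finite quantum group of order at least $D_0$. Then there is a projection $P'\in C(\G)$ with $\epsilon(P')=0$ and $N(P')=C(\G)$. In particular $\Cay(\G,P')$ is rigid.
\end{thm}
\begin{proof}
Suppose first that $H_\mat\ne0$, and take $P$ from Proposition \ref{prop:best}. Consider the division blocks $b$ outside $L$ on which $P$ vanishes. In each one of type $\C$, let $p_b$ be one of the two minimal projections of $H$. In each one of type $\Hq$, let $p_b$ be a generic minimal projection of $H$. In both cases $S(p_b)=z_b-p_b$. Put $P'=P+\sum p_b$.

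Then $P'S(P')=P$, so $N(P')$ contains $L$ and $\J$. It therefore contains each $p_b=z_bP'$. By Lemma \ref{lem:quat}(i), it contains every real block on which $P$ vanishes. Together with $L$ these blocks have total dimension at least $(D+\dim L)/2$. So $N(P')=H$ by \eqref{eq:half}.

Suppose now that $H_\mat=0$. Then every block of size greater than one is a quaternion block, and its group is $Q_8$ by Lemma \ref{lem:quat}(ii). Let $P'=\sum p_b$, with a minimal projection $p_b$ of $H$ in each quaternion block. Put
\[
x=P'-S(P')=\sum x_b,\qquad x_b=2p_b-z_b .
\]
As a function on $Q_8$, the element $x_b$ is a fixed multiple of $g\mapsto\langle\xi_b,\operatorname{Im}g\rangle$, where the unit vector $\xi_b\in\R^3$ parametrises $p_b$. Let $y=x\star x\star x$. The element $w=xy+yx$ lies in $N(P')\cap\J$, so it takes a scalar value $w_b$ on each real block.

Fix a quaternion block $b$. For $b'\ne b$, the value $w_{b'}$ is a polynomial of degree at most three in $\xi_b$. The value $w_b$ is such a polynomial plus a non-zero multiple of $\langle x_b,x_b\star x_b\star x_b\rangle$, which is a non-zero multiple of $\xi_{b,1}^4+\xi_{b,2}^4+\xi_{b,3}^4$. This function has a non-zero spherical harmonic component of degree four. So for generic $(\xi_b)$ we have $w_b\neq w_{b'}$ for all quaternion blocks $b$ and all $b'\ne b$. Then $N(P')$ contains $z_b$ and $p_b$, and by Lemma \ref{lem:quat}(i) it contains every quaternion block. The blocks of size one span a proper Hopf subalgebra of $\Hh$, so by (P3) they have total dimension at most $D/2$. Hence the quaternion blocks together with $\delta$ have total dimension greater than $D/2$, and $N(P')=H$ by \eqref{eq:half}.
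\end{proof}

\subsection{Examples and a question}

\begin{cor}\label{cor:examples}
Let $\G$ be a non-classical finite quantum group of order $D\ge D_0$.
\begin{enumerate}[label=(\roman*)]
\item If no non-abelian finite subgroup of $SU(2)$ is a quotient of $\widehat\G$, then $\G$ has a rigid undirected Cayley graph. This is the case whenever $4\nmid D$.
\item If $\G=\widehat\Gamma$ for a finite group $\Gamma$, then $\G$ has a rigid undirected Cayley graph if and only if $\Gamma$ is not generalised dicyclic.
\end{enumerate}
\end{cor}
\begin{proof}
(i) By Lemma \ref{lem:quat} there are no quaternion blocks. So $N(\J)$ contains all blocks of size greater than one, and $N(\J)=H$ by the dimension count at the end of the last proof. Thus $\G$ is not exceptional. The order of a non-abelian finite subgroup of $SU(2)$ is divisible by $4$, so the last sentence follows from (P3).

(ii) Here (E3) is impossible, and (E2) implies (E1), with $\theta$ an inner automorphism of $\Gamma$. Condition (E1) says that a non-trivial automorphism of $\Gamma$ sends every $g$ to $g^{\pm1}$. For non-abelian $\Gamma$ this characterises the generalised dicyclic groups \cite{Wat71}.
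\end{proof}

For edge-coloured graphs, \cite[Subsection 4.1]{BGMSW25} suggests that rigidity can be achieved for every finite quantum group. Theorem \ref{A} confirms this for all non-classical ones of large order, with a single colour. The argument above needs no bound on the order when $H_\mat=0$, and neither does the one for group duals in \cite{BGMSW25}. This leaves the following question.

\begin{question}
Does Theorem \ref{A} hold for every non-classical finite quantum group? Are there any sporadic exceptions to Theorem \ref{B} of small order?
\end{question}

\end{document}
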